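\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{tikz}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fu{\mathfrak u}
\newcommand\fd{\mathfrak d}
\newcommand\eps{\varepsilon}

\DeclareMathOperator{\Ex}{E}
\DeclareMathOperator{\Prob}{P}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{ex}{Example}

\title{Structure and rigidity of random nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the subgroup of $U_n(\Z)$ generated by $r\ge2$ random words of length $\ell$. Above the threshold $\ell=n^{1+2/r}$, its lower central series has the ranks of a free group for about $\log_r n$ steps, and then has finite index in the lower central series of $U_n(\Z)$. We find all but at most one of the ranks exactly, and all of them for a density one set of $n$. We also prove a rigidity theorem: two of these groups are abstractly commensurable only when a conjugation, possibly combined with the flip, makes them commensurable as matrix groups. With high probability, independent samples are not quasi-isometric and the Malcev completion has only unipotent automorphisms.
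\end{abstract}

\maketitle

\section{Introduction}

This paper describes the typical group in the matrix model for random nilpotent groups. We index the lower central series of a group $G$ by
$$\gamma_1G=G,\qquad \gamma_{k+1}G=[G,\gamma_kG],$$
and write $\rho_k$ for the rank of the abelian group $\gamma_kG/\gamma_{k+1}G$. For a finitely generated torsion-free nilpotent group these ranks give the basic numerical invariants. The step is the last $k$ with $\rho_k\ne0$, the Hirsch length is $\sum\rho_k$, and the degree of polynomial growth is $\sum k\rho_k$ \cite{Bass}.

Gromov's random groups (see \cite{Ollivier}) show what a typical finitely presented group looks like, but they say nothing about nilpotent groups. One substitute uses random quotients of a free nilpotent group \cite{CDDHS}. Another was proposed by Delp, Dymarz and Schaffer-Cohen \cite{DDS}. It starts from the fact that every finitely generated torsion-free nilpotent group embeds in some group $U_n(\Z)$ of upper unitriangular integer matrices \cite{Hall}.

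Write $E_{s,t}$ for the matrix whose only nonzero entry is a one in position $(s,t)$. Fix $r\ge2$. Let $V_1,\dots,V_r$ be independent, each a product of $\ell$ independent uniform elements of the generating set $\{I_n\pm E_{i,i+1}:1\le i<n\}$, and put
$$G_{\ell,n}=\langle V_1,\dots,V_r\rangle\le U_n(\Z).$$
The length $\ell$ is a function of $n$. We write $\ell\in o(g)$ if $\ell/g\to0$ and $\ell\in\omega(g)$ if $\ell/g\to\infty$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$. Constants in $O(\cdot)$ may depend on $r$.

For $r=2$, it is shown in \cite{DDS} that $G_{\ell,n}$ stops being abelian at $\ell=\sqrt n$, and that it reaches the full step $n-1$ somewhere between $\ell=n^2$ and $\ell=n^3$. Harris \cite{Harris} proved that the second threshold is $n^2$. These results say when $\rho_{n-1}\neq 0$, but they leave open how large the group is and whether different samples give different groups. Independently, Gorbatsevich \cite{Gorb} ran computer experiments on Lie algebras generated by generic strictly upper triangular matrices. He predicted that their ranks begin like those of a free Lie algebra and end like those of $U_n$, and that they are characteristically nilpotent. He also asked when two of them are isomorphic.

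We begin with the ranks. The group $U_n(\Z)$ has $\rho_k=n-k$. For the free group on $r$ generators, $\rho_k$ is the Witt number
$$M(k)=\frac1k\sum_{d\mid k}\mu(d)\,r^{k/d}\sim\frac{r^k}{k}.$$
Put $\theta=1/(10r)$, and call $k$ \emph{critical} if $|M(k)-(n-k)|<n^{1-\theta}$. Consecutive values of $M(k)+k$ have ratio tending to $r$. So for large $n$ there is at most one critical $k$, and for all $n$ outside a set of density zero there is none. In Section \ref{sec:rank} we prove the following.

\begin{theorem}\label{thm:rank}
Consider, for the group $G_{\ell,n}$ and $1\le k\le n-1$, the formula
\begin{equation}\label{eqn:rank}
\rho_k=\min\{M(k),\,n-k\}.
\end{equation}
\begin{enumerate}
\item If $\ell\in\omega(n^{1+2/r})$, then a.a.s.\ \eqref{eqn:rank} holds for every noncritical $k$, and holds up to an error of at most $n^{1-4\theta}$ for a critical $k$. Moreover, a.a.s.\ $\gamma_mG_{\ell,n}$ has finite index in $\gamma_mU_n(\Z)$ for an integer $m=\log_rn+\log_r\log_rn+O(1)$.
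\item If $\ell\in\omega(n^3\log^2n)$, then a.a.s.\ \eqref{eqn:rank} holds for every $k$.
\item If $\ell\in o(n^{1+2/r})$, then a.a.s.\ \eqref{eqn:rank} fails for $k=n-1$.
\end{enumerate}
\end{theorem}

Harris's theorem is the case $r=2$, $k=n-1$ of Part 1. Summing the ranks, we find that above the threshold the Hirsch length and the degree of growth are a.a.s.
$$\binom n2-n\log_rn-n\log_r\log_rn+O(n)\qquad\text{and}\qquad\binom{n+1}3-\Big(\frac12+o(1)\Big)n\log_r^2n.$$
Thus, although $U_n(\Z)$ needs $n-1$ generators, two random elements already account for almost all of its Hirsch length. We do not know whether the error at a critical $k$ can be removed throughout the range of Part 1. The diagram shows the shape of the ranks.

\begin{figure}[ht]
\begin{tikzpicture}
\draw[->] (0,0)--(10.5,0) node[right] {$k$};
\draw[->] (0,0)--(0,2.8) node[above] {$\rho_k$};
\draw[dashed] (0,2.5)--(2,2);
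\draw[very thick] (0,.05) .. controls (1.4,.1) and (1.8,.6) .. (2,2)--(10,0);
\draw (2,.1)--(2,-.1) node[below] {$\approx\log_r n$};
\draw (10,.1)--(10,-.1) node[below] {$n$};
\node at (.8,.9) {$M(k)$};
\node at (6,1.45) {$n-k$};
\end{tikzpicture}
\end{figure}

Next we ask when two of these groups are the same. Call a subgroup $G\le U_n(\Z)$ \emph{$m$-thick} if $\gamma_mG$ has finite index in $\gamma_mU_n(\Z)$. Let $\fu$ be the Lie algebra of strictly upper triangular matrices over $\F=\Q$ or $\R$, and let $\fg_\F\subset\fu$ be the span of $\log G$. The \emph{standard automorphisms} of $\fu$, and of $U_n(\F)=\exp\fu$, are generated by conjugation by invertible upper triangular matrices and by the \emph{flip} $E_{s,t}\mapsto-E_{n+1-t,n+1-s}$.

Each of the $n-1$ superdiagonal entries is a linear functional on $\fg_\R/[\fg_\R,\fg_\R]$. If $G$ is $m$-thick with $m<n$, these functionals are nonzero, so they give a sequence of $n-1$ points in a projective space. We call this sequence the \emph{configuration} of $G$. For two generators $V,W$ it is the sequence of ratios $[V_{i,i+1}:W_{i,i+1}]$.

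\begin{theorem}\label{thm:rigid}
Let $G,H\le U_n(\Z)$ be $m$-thick, where $n\ge20m+10$.
\begin{enumerate}
\item If $G$ and $H$ are quasi-isometric, then their configurations are projectively equivalent, possibly after reversing the order of one of them.
\item For $\F=\Q$ or $\R$, every isomorphism $\fg_\F\to\fh_\F$ agrees modulo $\gamma_{m+1}\fu$ with a standard automorphism that carries $\fg_\F$ onto $\fh_\F$. In particular, $G$ and $H$ have isomorphic subgroups of finite index if and only if $\sigma(G)$ and $H$ are commensurable subgroups of $U_n(\Q)$ for some standard automorphism $\sigma$.
\end{enumerate}
\end{theorem}

By Theorem \ref{thm:rank} this applies to random groups above the threshold, and classifies them up to abstract commensurability. Part 2 is in the spirit of Mostow rigidity: the abstract group remembers how it sits among the matrices. Part 1 shows, for instance, that cross-ratios of superdiagonal entries are quasi-isometry invariants. We deduce that the model produces many different groups, each with little symmetry.

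\begin{theorem}\label{thm:generic}
Suppose $\ell\in\omega(n^{1+2/r})$.
\begin{enumerate}
\item The probability that $G_{\ell,n}$ is quasi-isometric to a given group tends to $0$, uniformly in that group. In particular, two independent samples are a.a.s.\ not quasi-isometric.
\item A.a.s.\ every automorphism of the real Lie algebra of $G_{\ell,n}$ acts trivially on its abelianization. Hence this Lie algebra is characteristically nilpotent and is not Carnot, and $G_{\ell,n}$ is co-Hopfian.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:rigid} and \ref{thm:generic} are proved in Section \ref{sec:rigid}. The same arguments confirm Gorbatsevich's prediction about ranks for every $n$ (Corollary \ref{cor:generic}). For large $n$ they also confirm characteristic nilpotence and answer his isomorphism question (Corollary \ref{cor:gorb}). The automorphisms of the whole unitriangular group are classical \cite{Gibbs}. For generic properties of nilpotent algebras in other settings see \cite{BO}, and for the link between characteristic nilpotence and the co-Hopf property see \cite{Bel}.

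\subsection{Outline}
Collect the $i$th superdiagonal entries of the generators into a vector $p_i\in\Z^r$. Any $k$ consecutive vectors define a linear functional on the degree $k$ part of the free Lie algebra, which we call a \emph{window}. Theorem \ref{thm:rank} amounts to saying that the $n-k$ windows have maximal rank. In Section \ref{sec:prelim} we prove this for generic vectors by sliding a dependence along the sequence.

Near the threshold the entries are far from generic. They have size about $n^{1/r}$, while the relevant determinants have degree about $n\log n$. After gathering probability estimates in Section \ref{sec:dist}, we therefore work in two stages. Cutting the sequence into short blocks shows that the rank is nearly maximal, even modulo a fixed subspace. We then show that if a single dependence had a reasonable chance of occurring, it could be varied to produce so many dependences that this first estimate would fail.

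For Theorem \ref{thm:rigid}, we recognize the matrix coordinates from the ranks of certain bilinear forms, and then correct an isomorphism one superdiagonal at a time.

\section{Preliminaries}\label{sec:prelim}

Let $\fd_k$ be the span of the $E_{i,i+k}$, and let $\fu_k=\bigoplus_{j\ge k}\fd_j=\gamma_k\fu$. For a Lie algebra $\fg$ put $\gr\fg=\bigoplus_k\gamma_k\fg/\gamma_{k+1}\fg$. We pass from groups to Lie algebras by two standard facts.

\begin{fact}[Malcev correspondence; see {\cite[Chapter 6]{Segal}}]\label{fact:malcev}
Let $G\le U_n(\Z)$. Then $\fg_\Q$ is the Lie algebra generated by the logarithms of any generating set of $G$, and $\gamma_k\fg_\Q$ is the span of $\log\gamma_kG$. We have $\rho_k=\dim\gamma_k\fg_\Q/\gamma_{k+1}\fg_\Q$. Two finitely generated subgroups of $U_n(\Q)$ are commensurable exactly when their rational Lie algebras are equal, and have isomorphic subgroups of finite index exactly when these Lie algebras are isomorphic.
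\end{fact}

\begin{fact}[Pansu \cite{Pansu}]\label{fact:pansu}
If $G,H\le U_n(\Z)$ are quasi-isometric, then $\gr\fg_\R$ and $\gr\fh_\R$ are isomorphic graded Lie algebras.
\end{fact}

We call a vector of $\CC^r$ a \emph{letter} and a sequence of letters a \emph{string}. Let $\bigoplus_kL_k$ be the free Lie algebra on $L_1=(\CC^r)^*$, taken inside the tensor algebra. Then $\dim L_k=M(k)$, and each $f\in L_k$ is a multilinear function of $k$ letters.

\begin{defn}
The $i$th \textbf{window} of length $k$ of a string $p_1p_2\cdots$ is the functional $w_i\in L_k^*$ given by $w_i(f)=f(p_i,\dots,p_{i+k-1})$.
\end{defn}

Given $X_1,\dots,X_r\in\fu$, let $p_i$ be the letter formed by their $(i,i+1)$ entries. Identify the free generators with the coordinate functionals, so that $f\in L_k$ can be evaluated on matrices. Multiplying out gives
\begin{equation}\label{eqn:window}
f(X_1,\dots,X_r)\equiv\sum_{i=1}^{n-k}w_i(f)\,E_{i,i+k}\pmod{\fu_{k+1}},
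\end{equation}
with equality when every $X_a$ lies in $\fd_1$. This is a restatement of the formulas for nested commutators in \cite{DDS,Harris}. Let $R_k$ be the dimension of the span of the $n-k$ windows of length $k$.

\begin{lemma}\label{lemma:dictionary}
Let $\fg$ be generated by $X_1,\dots,X_r\in\fu$, let $\rho_k=\dim\gamma_k\fg/\gamma_{k+1}\fg$, and let $k,m<n$.
\begin{enumerate}
\item If $R_k=M(k)$, then $\rho_k=M(k)$.
\item We have $R_m=n-m$ if and only if $\gamma_m\fg=\fu_m$. In this case every $p_i$ is nonzero, $\gamma_k\fg=\fu_k$ for all $k\ge m$, and $\rho_k=R_k$ for all $k\ge m-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend scalars to $\CC$. In the sequence $L_k\to\gamma_k\fg/\gamma_{k+1}\fg\to\fu_k/\fu_{k+1}$ the first map is onto, and the composite has rank $R_k$ by \eqref{eqn:window}. This proves Part 1, and shows that $\gamma_m\fg=\fu_m$ implies $R_m=n-m$.

Suppose $R_m=n-m$. Then no window of length $m$ is zero, so no letter is zero. Assume that the windows $w_i$ of some length $k\geq m$ are independent, and let $c_i$ be the coefficients of a relation among the windows of length $k+1$. Evaluating the relation on $[\lambda,f]$, with $\lambda\in L_1$ and $f\in L_k$, gives
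$$\sum_ic_i\big(\lambda(p_i)\,w_{i+1}-\lambda(p_{i+k})\,w_i\big)=0.$$
If $i$ is least with $c_i\ne0$, then $\lambda(p_{i+k})=0$ for all $\lambda$, which is impossible. By induction $R_k=n-k$ for all $k\ge m$. So $\gamma_k\fg$ maps onto $\fu_k/\fu_{k+1}$ for all these $k$, and hence equals $\fu_k$. For $k\ge m-1$ the second map in the sequence is therefore injective, which gives $\rho_k=R_k$.
\end{proof}

The next lemma is the source of all our lower bounds. Its proof is a stationarity argument of the kind used for secant varieties (see \cite{BC}), adapted to vectors that overlap.

\begin{lemma}\label{lemma:slide}
Let $A\subset L_k^*$ be a subspace defined over a field $K\subset\CC$, and let $b\le\codim A$. There is a nonzero polynomial over $K$, of degree at most $bk$ in the coordinates of a string of $b+k-1$ letters, such that the $b$ windows of the string are independent modulo $A$ whenever the polynomial does not vanish.
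\end{lemma}

\begin{proof}
Let $j$ be the largest number such that some string has $j$ consecutive windows that are independent modulo $A$. Consider strings of $j+2k-1$ letters. On a dense Zariski open set of these, any $j$ consecutive windows are independent modulo $A$, while any $j+1$ consecutive windows are dependent. By induction along the string, every window then lies in $A+\langle w_1,\dots,w_j\rangle$.

The last window $w_{j+k}$ shares no letters with $w_1,\dots,w_j$. Fix a string in the open set and vary its last $k$ letters. Since a multilinear function vanishing on a dense set is zero, the resulting windows $w_{j+k}$ span $L_k^*$. Hence $j=\codim A\ge b$, and a suitable $b\times b$ minor is the required polynomial.
\end{proof}

\begin{cor}\label{cor:generic}
For every $n\geq 2$, the Lie algebra generated by a Zariski generic $r$-tuple in $\fu$ satisfies \eqref{eqn:rank} for all $k<n$.
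\end{cor}

\begin{proof}
Lemma \ref{lemma:slide} with $A=0$ gives $R_k=\min\{M(k),n-k\}$. Now apply Lemma \ref{lemma:dictionary}.
\end{proof}

\begin{ex}
For $r=2$ the Witt numbers begin $2,1,2,3,6,9$, so the generic dimensions for $n=4,\dots,13$ are
$$4,\ 6,\ 8,\ 11,\ 14,\ 18,\ 23,\ 29,\ 35,\ 42.$$
These agree with the experiments in \cite{Gorb}, except that the smaller values $22$ and $26$ are reported there for $n=10$ and $11$. A particular sample gives only a lower bound for the generic dimension.
\end{ex}

\section{Distribution of the entries}\label{sec:dist}

We now take $X_a=\log V_a$, which has the same superdiagonal as $V_a$. Suppose $\ell\in\omega(n^{1+2/r})$, and put
$$\eps=\sqrt{2n/\ell}\in o(n^{-1/r}).$$
Let $N_{i,a}$ be the number of factors $I_n\pm E_{i,i+1}$ in the word $V_a$. By Chernoff's inequality, all the $N_{i,a}$ are at least $\ell/2n$, except with probability at most $rne^{-\ell/8n}\to0$. Condition on any such values. The $a$th coordinate of $p_i$ is then a sum of $N_{i,a}$ independent signs, and so takes each value with probability at most $N_{i,a}^{-1/2}$. Thus, after conditioning,
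\begin{equation}\label{eqn:atoms}
\begin{gathered}
\text{the coordinates of $p_1,\dots,p_{n-1}$ are independent, and}\\
\text{each takes any given value with probability at most $\eps$.}
\end{gathered}
\end{equation}
We use this conditional distribution for all estimates on the letters above the threshold. In particular, a.a.s.\ no letter is zero, since $n\eps^r\to0$.

We need the following standard form of the Schwartz--Zippel lemma in higher codimension.

\begin{lemma}\label{lemma:sz}
Let $\xi\in\CC^N$ have independent coordinates, each taking any given value with probability at most $\eps$. Let $Y\subset\CC^N$ be cut out by polynomials of degree at most $D$. Then $\xi$ lies on an irreducible component of $Y$ of codimension $c$ with probability at most $(D\eps)^c$. In particular, a nonzero polynomial of degree $D$ vanishes at $\xi$ with probability at most $D\eps$.
\end{lemma}

\begin{proof}
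Each such component is also a component of the zero set of $c$ generic linear combinations of the equations. By B\'ezout's inequality \cite[Example 12.3.1]{Fulton}, their degrees sum to at most $D^c$. So it is enough to show that $\Prob(\xi\in W)\le e\eps^c$ when $W$ is irreducible of degree $e$ and codimension $c$.

We induct on $N$. If the last coordinate is constant on $W$, then $W$ has codimension $c-1$ in a coordinate hyperplane, and the probability is at most $\eps\cdot e\eps^{c-1}$. Otherwise, condition on the last coordinate of $\xi$. The components of the corresponding slice of $W$ have codimension $c$ in $\CC^{N-1}$ and total degree at most $e$, so the bound follows again.
\end{proof}

The next lemma concerns the unconditioned walks. It lets us use entries above the superdiagonal.

\begin{lemma}\label{lemma:corner}
Suppose $\ell\in\omega(n)$. Fix $d\geq 2$ and a nonzero integer polynomial $P$ in the entries above the diagonal of $r$ matrices in $U_d$. Then a.a.s.\ $P$ does not vanish at the upper left $d\times d$ corners of $V_1,\dots,V_r$.
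\end{lemma}

\begin{proof}
Each corner is a simple random walk on $U_d(\Z)$, run for a binomial number of steps with mean $\ell(d-1)/(n-1)\to\infty$. Modulo an odd prime $q$ this walk is irreducible and aperiodic. So the reductions of the corners converge in distribution to independent uniform elements of $U_d(\Z/q\Z)$. If $P$ is nonzero modulo $q$, it vanishes on at most a fraction $(\deg P)/q$ of such tuples. As $q$ can be arbitrarily large, the lemma follows.
\end{proof}

\begin{lemma}\label{lemma:zero}
If $\ell\in o(n^{1+2/r})$, then a.a.s.\ some $p_i$ is zero.
\end{lemma}

\begin{proof}
For $r=2$ this is in \cite{DDS}. In general, let $\nu=\lfloor(n-1)/2\rfloor$ and $\lambda=\ell/(n-1)$; we may assume $\ell\ge1$. Let $K$ and $K'$ be independent Poisson variables with means $\nu\lambda$ and $\ell-\nu\lambda\ge\ell/2$. The number of factors of $V_a$ with index $i\le\nu$ is distributed as $K$ conditioned on $K+K'=\ell$. Its density with respect to the law of $K$ is at most $\max_j\Prob(K'=j)/\Prob(K+K'=\ell)$, which is bounded by Stirling's formula.

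So, at the cost of a bounded factor in the probability, we may take this number of factors to be Poisson. The coordinates of $p_1,\dots,p_\nu$ then become independent, and each is zero with probability
$$\frac1{2\pi}\int_{-\pi}^\pi e^{-\lambda(1-\cos t)}\,dt\ge\frac c{\sqrt{1+\lambda}}$$
for an absolute constant $c>0$. The probability that none of these letters is zero is at most $\exp(-\nu c^r(1+\lambda)^{-r/2})\to0$.
\end{proof}

\section{Maximal rank}\label{sec:rank}

In this section we prove Theorem \ref{thm:rank}. We assume $n$ is large, and let $m$ be the least integer with
$$M(m)+m\ge n+n^{1-\theta}.$$
Then $m=\log_rn+\log_r\log_rn+O(1)$ and $n\le r^m=O(n\log n)$. The only $k$ that can be critical is $m-1$.

\subsection{Part 1 of Theorem \ref{thm:rank}: when $\ell\in\omega(n^{1+2/r})$}
We first show that the rank is nearly maximal.

\begin{lemma}\label{lemma:nearly}
Let $k\le m$, let $A\subset L_k^*$ be a nonrandom subspace, and let $S$ be the span of the windows of length $k$ of $p_1\cdots p_{n-1}$. With probability $1-O(n^{-\theta}\log n)$, uniformly in $k$ and $A$,
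$$\dim\,(A+S)/A\ge\min\{\codim A,\ n-n^{1-4\theta}\}.$$
\end{lemma}

\begin{proof}
Let $b=\lceil n^{5\theta}\rceil$. Cut the string into $Q=\lfloor(n-1)/(b+k-1)\rfloor$ disjoint blocks of $b+k-1$ letters, and reveal them in order. Let $A_j$ be the span of $A$ and the windows lying inside one of the first $j$ blocks. Call block $j$ \emph{bad} if
$$\dim A_j/A_{j-1}<\min\{b,\codim A_{j-1}\}.$$
By Lemmas \ref{lemma:slide} and \ref{lemma:sz}, this has probability at most $bk\eps$.

If there are $\beta$ bad blocks, then either $A_Q=L_k^*$ or $\dim A_Q/A\ge(Q-\beta)b$. Put $\Delta=n-(Q-\beta)b\ge0$. Since $\eps\le n^{-10\theta}$,
$$\Ex(\Delta)\le nk/b+b+1+nbk\eps=O(n^{1-5\theta}\log n).$$
Markov's inequality gives $\Prob(\Delta>n^{1-4\theta})=O(n^{-\theta}\log n)$.
\end{proof}

For $k=m$ this still allows many dependences. To exclude them, we construct a large family of short strings whose last windows can be separated from all their other windows.

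Fix letters $z_1,\dots,z_{2m-1}$ whose coordinates are algebraically independent over $\Q$. For $F\subset\{1,\dots,2m-1\}$, let $\mathcal W_F$ be the set of strings $y=y_1\cdots y_{2m-1}$ with $y_i=z_i$ for all $i\notin F$. Such a string has $m$ windows $w_1(y),\dots,w_m(y)$ of length $m$.

\begin{lemma}\label{lemma:isolate}
Let $T\subset\{1,\dots,2m-1\}$ have at most $r$ elements. There is a set $J\subset\{m,\dots,2m-1\}\setminus T$ of size $\lfloor(1-3\theta)m\rfloor$ with the following property. Put $F=J\cup T$, and choose any $\lambda_i\in L_1$ for $i\in F$, $i\ge m$. Then there is an $f\in L_m$ such that for all $y\in\mathcal W_F$,
$$w_j(y)(f)=0\quad(j<m),\qquad w_m(y)(f)=\prod_{i\in F,\ i\ge m}\lambda_i(y_i).$$
\end{lemma}

\begin{proof}
Let $s=\lceil\sqrt m\rceil$. Choose an interval $I\subset\{m,\dots,2m-1\}$ of $8s$ positions that misses $T$, and divide it into consecutive intervals $I_1,\dots,I_8$ of length $s$. Choose $J$ to miss $T$, $I$ and all multiples of $10r$. This is possible because at most $r+8s+\theta m+1$ positions are excluded.

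Let $C\subset L_s^*$ be the span of the windows of length $s$, of all strings in $\mathcal W_F$, on intervals disjoint from $I$. An interval of length $s$ contains at most $(1-\theta)s+r+1$ elements of $F$. By multilinearity, we need only put standard basis vectors in those positions. So
$$\dim C\le2m\,r^{(1-\theta)s+r+1}\le M(s)-8s,$$
where the second inequality holds for large $n$ because $m\le s^2$. Also, $C$ is defined over the field generated by the coordinates of the $z_i$ with $i\notin I$. The coordinates of the remaining $z_i$ are algebraically independent over this field. By Lemma \ref{lemma:slide}, the windows of length $s$ inside $I$ are independent modulo $C$. Hence for $2\le j\le7$ there is a $g_j\in L_s$ which, for every $y\in\mathcal W_F$, has value $1$ on $I_j$, and value $0$ on every other interval of length $s$ that lies inside $I$ or misses $I$.

We have no control over the intervals that straddle an end of $I$, but one bracket removes them. Take an interval of length $s$ straddling the left end. The interval of length $s$ just before it misses $I$, and the one just after it lies inside $I$ and starts in $I_1$. So every $g_j$ vanishes on both of these neighbors. The right end is symmetric. On an interval with halves $I',I''$ we have
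$$[g_j,g_{j+1}]=g_j(I')\,g_{j+1}(I'')-g_{j+1}(I')\,g_j(I'').$$
Therefore $[g_j,g_{j+1}]$ is $1$ on $I_j\cup I_{j+1}$ and $0$ on every other interval of length $2s$.

Now evaluate Lie polynomials on the $2m\times2m$ superdiagonal matrices with string $y$, as in \eqref{eqn:window}. We have shown that
$$e_1=[g_2,g_3],\qquad e_2=[g_4,g_5],\qquad e_3=[g_6,g_7]$$
take values $E_{a,b}$, $E_{b,c}$, $E_{c,d}$, where $m\le a<b<c<d\le2m$ do not depend on $y\in\mathcal W_F$. For $i\notin F$ choose $\lambda_i\in L_1$ with $\lambda_i(z_i)=1$, and set
$$f_1=[\lambda_m,[\lambda_{m+1},\dots[\lambda_{a-1},e_1]\dots]],\qquad f_3=[\dots[[e_3,\lambda_d],\lambda_{d+1}],\dots,\lambda_{2m-1}].$$

The value of $f_1$ lies in $\fd_{b-m}$ and has nonzero entries only in rows up to $a$. Its $(m,b)$ entry is $\prod_{m\le i<a}\lambda_i(y_i)$. So the value of $[f_1,e_2]$ is this product times $E_{m,c}$. Similarly, the value of $f_3$ lies in $\fd_{2m-c}$ and has nonzero entries only in columns from $d$ on. Its $(c,2m)$ entry is $\prod_{d\le i<2m}\lambda_i(y_i)$. Thus $f=[[f_1,e_2],f_3]\in L_m$ has value
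$$\prod_{m\le i<a}\lambda_i(y_i)\prod_{d\le i<2m}\lambda_i(y_i)\cdot E_{m,2m}.$$
Since $F$ misses $\{a,\dots,d-1\}\subset I$, this is the required $f$.
\end{proof}

\begin{lemma}\label{lemma:exact}
A.a.s.\ $R_m=n-m$.
\end{lemma}

\begin{proof}
For each $T$ as in Lemma \ref{lemma:isolate}, fix a corresponding $J$, and let $A_T\subset L_m^*$ be the span of all windows of all strings in $\mathcal W_{J\cup T}$. Then
$$\dim A_T\le m\,r^{|J|+r}\le n^{1-\theta},$$
so $\codim A_T\ge n-m$. Let $S$ be the span of the random windows $w_1,\dots,w_{n-m}$. There are $O(\log^rn)$ sets $T$, so by Lemma \ref{lemma:nearly} we have a.a.s.
\begin{equation}\label{eqn:meet}
\dim(A_T\cap S)\le n^{1-4\theta}\quad\text{for all }T.
\end{equation}
Let $\mathcal D_i$ be the event that \eqref{eqn:meet} holds, no letter is zero, and $w_i$ is the first window lying in the span of its predecessors. It suffices to show that $\Prob(\mathcal D_i)=o(1/n)$, uniformly in $i$.

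Condition on $p_1,\dots,p_{i-m}$, and let $S_0\subset S$ be the span of the windows within these letters. We may assume that \eqref{eqn:meet} holds with $S_0$ in place of $S$, since otherwise $\mathcal D_i$ is impossible. Regard the next letters
$$y=y_1\cdots y_{2m-1}=p_{i-m+1}\cdots p_{i+m-1}$$
as complex variables, so that $w_i=w_m(y)$. (If $i<m$, pad the string on the left with independent dummy letters satisfying \eqref{eqn:atoms}.) Let $Y$ be the variety of those $y$ for which $w_1,\dots,w_i$ are dependent. It is cut out by minors with rational coefficients and degree at most $2m^2$. Let $Z$ be the open subset of $Y$ on which $w_1,\dots,w_{i-1}$ are independent and every $y_j$ is nonzero. Taking the dummy letters nonzero, we see that $\mathcal D_i$ implies $y\in Z$.

We claim that $Z$ is empty or has codimension greater than $r$ in $\CC^{r(2m-1)}$. Suppose not. Then there is a set of at most $r$ coordinates such that the projection of $Z$ forgetting them has dense image. Let $T$ be the set of positions of the letters containing these coordinates, and let $J$ correspond to $T$. Forgetting the letters in $T$ maps $Z$ onto a dense constructible set defined over $\Q$. Such a set contains every point with algebraically independent coordinates.

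For each $j\in J$ choose letters $z_{j,1},\dots,z_{j,r}$ so that all their coordinates, together with those of $z_1,\dots,z_{2m-1}$, are algebraically independent. These $r$ letters form a basis of $\CC^r$. For every $\alpha\in\{1,\dots,r\}^J$ we obtain a string
$$y^\alpha\in Z\cap\mathcal W_{J\cup T}\qquad\text{with}\qquad y^\alpha_j=z_{j,\alpha_j}\quad(j\in J).$$
Apply Lemma \ref{lemma:isolate}, taking for $j\in J$ the dual basis functional corresponding to $z_{j,\alpha_j}$, and for $j\in T$ any functional that is nonzero on $y_j^\alpha$. We get an $f_\alpha\in L_m$ that is nonzero on $w_m(y^\alpha)$ and vanishes on $w_j(y^\beta)$ whenever $(j,\beta)\ne(m,\alpha)$.

Each of $w_1,\dots,w_{i-1}$ lies within the conditioned letters, or is one of the windows $w_1(y),\dots,w_{m-1}(y)$, or overlaps both parts of the string. There are fewer than $m$ windows of the last kind, and they involve no position of $J$. So as $y$ ranges over $\mathcal W_{J\cup T}$ they span a space $B$ of dimension at most $mr^r$. Since $y^\alpha\in Z$, there is a vector
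$$v_\alpha=w_m(y^\alpha)+\sum_{j<m}c_{\alpha,j}\,w_j(y^\alpha)\in A_T\cap(S_0+B).$$
The $v_\alpha$ are independent, because $v_\beta(f_\alpha)\ne0$ exactly when $\beta=\alpha$. Therefore
$$n^{1-3\theta}/r\le r^{|J|}\le\dim(A_T\cap S_0)+\dim B\le n^{1-4\theta}+mr^r.$$
This is false for large $n$, which proves the claim.

As $Z$ is open in $Y$, it is contained in the components of $Y$ of codimension greater than $r$. By Lemma \ref{lemma:sz},
$$\Prob(\mathcal D_i)\le\sum_{c>r}(2m^2\eps)^c=O\big(n^{-1-1/r}\log^{2r+2}n\big)=o(1/n).\qedhere$$
\end{proof}

\begin{proof}[Proof of Part 1]
By Lemmas \ref{lemma:exact} and \ref{lemma:dictionary}, a.a.s.\ $\gamma_k\fg_\Q=\fu_k$ for all $k\ge m$. This gives \eqref{eqn:rank} for these $k$, and by Fact \ref{fact:malcev} it gives the statement about finite index. By Lemma \ref{lemma:nearly} with $A=0$, a.a.s.
$$\min\{M(k),n-n^{1-4\theta}\}\le R_k\le\min\{M(k),n-k\}\qquad\text{for all }k<m.$$
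If $k<m$ is not critical, then $M(k)\le n-n^{1-\theta}$, so $R_k=M(k)$ and $\rho_k=M(k)$. If $k$ is critical, then $k=m-1$, so $\rho_k=R_k$ and the display gives the stated error.
\end{proof}

\subsection{Part 2 of Theorem \ref{thm:rank}: when $\ell\in\omega(n^3\log^2n)$}
Only $k=m-1$ remains, and there a.a.s.\ $\rho_k=R_k$. Apply Lemma \ref{lemma:slide} with $A=0$ and $b=\min\{M(k),n-k\}$. By Lemma \ref{lemma:sz}, $R_k=b$ except with probability at most $nk\eps$, which now tends to $0$.

\subsection{Part 3 of Theorem \ref{thm:rank}: when $\ell\in o(n^{1+2/r})$}
By Lemma \ref{lemma:zero}, a.a.s.\ some letter is zero. The only window of length $n-1$ is then zero, and \eqref{eqn:window} gives $\gamma_{n-1}\fg_\Q=0$. So $\rho_{n-1}=0$, whereas \eqref{eqn:rank} predicts $1$.

\section{Rigidity}\label{sec:rigid}

For Theorem \ref{thm:rigid}, let $\fg,\fh\subset\fu$ be any subalgebras over $\F$ with $\gamma_m\fg=\gamma_m\fh=\fu_m$. Put $q=2m+1$, so that $n\ge10q$. We abbreviate the superdiagonal entry $X_{i,i+1}$ of a matrix $X$ to $x_i(X)$.

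Lemma \ref{lemma:dictionary}, applied to any generating set, shows that no $x_i$ vanishes identically on $\fg$, and that $\gamma_k\fg=\fu_k$ for $k\ge m$. So for these $k$ the degree $k$ part of $\gr\fg$ is $\fd_k$. The same holds for $\fh$. When we compose a map to $\fh$ or $\gr\fh$ with a standard automorphism $\sigma$, we replace $\fh$ by $\sigma\fh$, which satisfies the same hypothesis.

\subsection{Part 1 of Theorem \ref{thm:rigid}: recovering the superdiagonal}

\begin{lemma}\label{lemma:monomial}
A graded isomorphism $\psi:\gr\fg\to\gr\fh$ permutes the lines $\F E_{i,i+d}$ in $\fd_d$ for every $d\ge q$.
\end{lemma}

\begin{proof}
Let $k=d-m>m$. A functional $\eta(X)=\sum_ic_iX_{i,i+d}$ on $\fd_d$ defines a bilinear form on $\fd_m\times\fd_k$ by
$$\eta([X,Y])=\sum_ic_i\,\big(X_{i,i+m}Y_{i+m,i+d}-X_{i+k,i+d}Y_{i,i+k}\big).$$
Its matrix has $c_i$ in position $(i,i+m)$ and $-c_i$ in position $(i+k,i)$.

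If exactly one $c_i$ is nonzero, the rank is $2$. In general, the rows $i$ and columns $i+m$ with $c_i\ne0$ form a triangular submatrix with nonzero diagonal. So the rank is at least $3$ if three or more $c_i$ are nonzero. If only $c_i$ and $c_j$ are nonzero, with $i<j$, the matrix has four nonzero entries. One pair of them shares a row if $j=i+k$, and one pair shares a column if $j=i+m$. There are no other coincidences, and these two cannot both occur. So the rank is again at least $3$.

Thus the nonzero multiples of coordinate functionals are exactly the $\eta$ of rank $2$, and $\psi$ preserves this property.
\end{proof}

\begin{lemma}\label{lemma:graded}
After composing a graded isomorphism $\psi:\gr\fg\to\gr\fh$ with a standard automorphism, we may assume that $x_i(\psi X)=x_i(X)$ for all $i$ and all $X$ of degree one, and that $\psi$ is the identity on $\fd_d$ for all $d\ge q$.
\end{lemma}

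\begin{proof}
For $X$ of degree one and $t-s\ge q$, the bracket in $\gr\fg$ is
\begin{equation}\label{eqn:bracket}
[X,E_{s,t}]=x_{s-1}(X)\,E_{s-1,t}-x_t(X)\,E_{s,t+1},
\end{equation}
where terms with an index out of range are omitted. Form a graph on the positions $(s,t)$ with $t-s\ge q$ by joining $(s,t)$ to $(s-1,t)$ and to $(s,t+1)$. Since no $x_i$ is zero, the permutations of Lemma \ref{lemma:monomial} give an automorphism of this graph that preserves each level $t-s$. Levels $q$ and $q+1$ form a path, and each higher vertex is determined by its two neighbors in the level below. So the automorphism is the identity or the reflection. After composing with the flip if necessary, $\psi E_{s,t}=c_{s,t}E_{s,t}$ with $c_{s,t}\ne0$.

Applying $\psi$ to \eqref{eqn:bracket} gives
$$c_{s,t}\,x_{s-1}(\psi X)=c_{s-1,t}\,x_{s-1}(X),\qquad c_{s,t}\,x_t(\psi X)=c_{s,t+1}\,x_t(X).$$
Every $i$ occurs here as $s-1$ or as $t$, so $x_i\circ\psi$ is a nonzero multiple of $x_i$. Conjugating by a diagonal matrix makes all these multiples equal to $1$. The same equations then show that the new $c_{s,t}$ have a common value $c$. Finally, $[E_{1,q+1},E_{q+1,2q+1}]=E_{1,2q+1}$ gives $c^2=c$, so $c=1$.
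\end{proof}

A standard automorphism rescales the functionals $x_i$ and possibly reverses their order. So Part 1 follows from Fact \ref{fact:pansu} and Lemma \ref{lemma:graded}.

\subsection{Part 2 of Theorem \ref{thm:rigid}: recovering the higher diagonals}

\begin{lemma}\label{lemma:derivation}
Let $1\le j<q$, and let $\delta$ be a derivation of $\fu_q$ with $\delta\fd_d\subset\fd_{d+j}$ for all $d\geq q$. Then $\delta=\ad\xi$ for some $\xi\in\fd_j$.
\end{lemma}

\begin{proof}
The algebra $\fu_q$ is generated by the $E_{s,t}$ with $q\le t-s<2q$. Take such a generator, and a position $(u,v)$ with $v-u=t-s+j$, $u\ne s$ and $v\ne t$. We show that the $(u,v)$ entry of $\delta E_{s,t}$ is zero. Since $v-u<3q$ and $n\ge10q$, either $n-v\ge3q$ or $u-1\ge3q$. The flip exchanges these cases, so assume the first. Choose $z\notin\{s,t\}$ with $v+q\le z\le n$. Then $[E_{s,t},E_{v,z}]=0$, and so
$$[\delta E_{s,t},E_{v,z}]+[E_{s,t},\delta E_{v,z}]=0.$$
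The second term is supported in row $s$ and column $t$. The $(u,z)$ entry of the first is the $(u,v)$ entry of $\delta E_{s,t}$, which is therefore zero. Hence
\begin{equation}\label{eqn:delta}
\delta E_{s,t}=\alpha_{s,t}E_{s-j,t}-\beta_{s,t}E_{s,t+j},
\end{equation}
again omitting terms out of range.

Applying $\delta$ to $E_{s,u}=[E_{s,t},E_{t,u}]$ shows by induction that \eqref{eqn:delta} holds whenever $t-s\ge q$. It also shows that, wherever the coefficients are defined,
\begin{equation}\label{eqn:same}
\alpha_{s,u}=\alpha_{s,t},\qquad\beta_{s,u}=\beta_{t,u}\qquad(t-s\ge q,\ u-t\ge q).
\end{equation}
Now fix $1\le v\le n-j$. Applying $\delta$ to $[E_{s,v},E_{v+j,t}]=0$ gives
$$\beta_{s,v}=\alpha_{v+j,t}\qquad(1\le s\le v-q,\ \ v+j+q\le t\le n).$$
If both ranges are nonempty, all these coefficients have a common value $\xi_v$. If one range is empty, the other is an interval with at least $2q$ elements. Its endpoints are at least $q$ apart, and each of its elements is at least $q$ from one of them. So \eqref{eqn:same} again gives a common value $\xi_v$. For $\xi=\sum_v\xi_vE_{v,v+j}$ we get
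$$[\xi,E_{s,t}]=\xi_{s-j}E_{s-j,t}-\xi_tE_{s,t+j}=\delta E_{s,t}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Part 2]
Let $\phi:\fg\to\fh$ be an isomorphism. We claim that for $1\le j\le m$, after composing with a standard automorphism,
\begin{equation}\label{eqn:shift}
(\phi-\mathrm{id})\,\fu_d\subset\fu_{d+j}\qquad\text{for all }d\ge q.
\end{equation}
The case $j=1$ is Lemma \ref{lemma:graded}. Suppose \eqref{eqn:shift} holds for some $j<m$. For $E\in\fd_d$ with $d\geq q$, let $\delta E$ be the component of $\phi E$ in $\fd_{d+j}$. Since $\phi$ preserves brackets, $\delta$ is a derivation of $\fu_q$. By Lemma \ref{lemma:derivation} it equals $\ad\xi$, and composing $\phi$ with $\exp(-\ad\xi)$ gives \eqref{eqn:shift} for $j+1$.

Assume now that \eqref{eqn:shift} holds with $j=m$. For $X\in\fg$ and $E\in\fd_q$,
$$[\phi X,E]\equiv[\phi X,\phi E]=\phi[X,E]\equiv[X,E]\pmod{\fu_{q+m+1}}.$$
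If the lowest nonzero component $Y$ of $\phi X-X$ lay in some $\fd_j$ with $j\le m$, we would have $[Y,\fd_q]=0$. But if $Y_{s,s+j}\ne0$, then at least one of $E_{s+j,s+j+q}$ and $E_{s-q,s}$ is defined, and it does not commute with $Y$. So $\phi X\equiv X$ modulo $\fu_{m+1}$. Both algebras contain $\fu_{m+1}$, so they are now equal. Undoing the standard automorphisms gives the first statement, and the second follows from Fact \ref{fact:malcev}.
\end{proof}

\subsection{Part 1 of Theorem \ref{thm:generic}: quasi-isometry classes}
By Theorem \ref{thm:rank}, a.a.s.\ $G_{\ell,n}$ has $\rho_1=r$ and is $m$-thick for a fixed $m$ with $2\le m\le(n-10)/20$. Its configuration is then $[p_1],\dots,[p_{n-1}]\in\R P^{r-1}$. By Lemma \ref{lemma:sz}, a.a.s.\ any $r$ of $p_1,\dots,p_{r+1}$ are linearly independent, so that a projective transformation is determined by its values on these points. Call a sample with all these properties \emph{good}.

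By Theorem \ref{thm:rigid}, all good samples that are quasi-isometric to a given group have configurations equivalent to one fixed configuration or its reverse. Once $p_1,\dots,p_{r+1}$ are known, this confines $p_{r+2}$ to at most two lines. That has probability at most $2\eps\to0$, which proves Part 1.

\subsection{Part 2 of Theorem \ref{thm:generic}: automorphisms}
If a good configuration is projectively equivalent to its own reverse, then the other letters confine $p_{r+2}$ to one line. So a.a.s.\ this does not happen. We need one more condition, involving the second superdiagonal. Write $X'$ and $X''$ for the components of $X$ in $\fd_1$ and $\fd_2$.

\begin{lemma}\label{lemma:second}
A.a.s.\ there are no $\xi\in\fd_1$ and real numbers $\kappa_{abc}$ such that
\begin{equation}\label{eqn:second}
X_a''=[\xi,X_a']+\sum_{b<c}\kappa_{abc}\,[X_b',X_c']\qquad(1\le a\le r).
\end{equation}
\end{lemma}

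\begin{proof}
Let $d=r^3$. Taking the upper left $d\times d$ corner is a homomorphism, so \eqref{eqn:second} passes to the corners. For $d\times d$ matrices, the tuples $(X_a',X_a'')$ form a space of dimension $r(d-1)+r(d-2)$. The solutions of \eqref{eqn:second} are the image of a polynomial map over $\Q$ from a space of dimension $r(d-1)+(d-1)+r\binom r2$, which is smaller. So they satisfy a nonzero rational polynomial equation that depends only on $r$. The logarithm is a polynomial isomorphism over $\Q$, so Lemma \ref{lemma:corner} applies.
\end{proof}

\begin{proof}[Proof of Part 2]
Take a good sample whose configuration is not equivalent to its reverse and for which \eqref{eqn:second} has no solution. Let $\phi$ be an automorphism of $\fg_\R$. By Theorem \ref{thm:rigid} it agrees modulo $\fu_3$ with a standard automorphism $\sigma$. The flip cannot occur in $\sigma$, since $\phi$ would then reverse the configuration. So $\phi$ fixes each point of the configuration, and hence acts on the abelianization as a scalar $t\ne0$.

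Write $\sigma$ as a diagonal conjugation followed by a unipotent one. The diagonal part multiplies every superdiagonal entry by $t$, so it acts on $\fd_2$ by $t^2$. Thus for some $\xi_0\in\fd_1$,
$$\phi X_a-tX_a\equiv(t^2-t)X_a''+t\,[\xi_0,X_a']\pmod{\fu_3}.$$
The left side lies in $\gamma_2\fg_\R$, whose image in $\fd_2$ is spanned by the $[X_b',X_c']$. If $t\ne1$ this gives a solution of \eqref{eqn:second}. Therefore $t=1$.

It follows that every automorphism acts trivially on $\gr\fg_\R$ and is unipotent. So every derivation is nilpotent, that is, $\fg_\R$ is characteristically nilpotent. There are no nontrivial dilations, so $\fg_\R$ is not Carnot. Finally, an injective endomorphism of $G_{\ell,n}$ induces an automorphism of $\fg_\R$, and so is the identity on the abelianization $\Z^r$ of $G_{\ell,n}$. A subgroup of a nilpotent group that maps onto the abelianization is the whole group. Hence the endomorphism is onto, and $G_{\ell,n}$ is co-Hopfian.
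\end{proof}

\begin{cor}\label{cor:gorb}
For fixed $r\geq 2$ and large $n$, there is a dense Zariski open set of real $r$-tuples in $\fu$ such that the Lie algebras they generate are characteristically nilpotent, and two of these algebras are isomorphic if and only if a standard automorphism carries one onto the other.
\end{cor}

\begin{proof}
By Corollary \ref{cor:generic}, a generic tuple has $\gamma_m\fg=\fu_m$ with $m=O(\log n)$. This is the only hypothesis on the Lie algebras used in the proof of Part 2 of Theorem \ref{thm:rigid}. The other conditions used in the preceding proof fail only on constructible sets of positive codimension.
\end{proof}

\end{document}
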